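# The fluctuation limit of super-Brownian motion with a stable catalyst: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischmann, Mörters and Wachtel bounded the hydrodynamic fluctuations of super-Brownian motion in a $\gamma$-stable medium between two multiples of a $(1+\gamma)$-stable Ornstein–Uhlenbeck process. We give a short proof of a stronger statement. The fluctuations converge, the limiting constant lies strictly between their two constants, and their energy condition on the initial measure is unnecessary. The proof writes the log-Laplace transform as a sum over the atoms of the medium and evaluates each term by one Feynman–Kac comparison.

## 1. Introduction

### The model

Fix $\gamma\in(0,1)$, $\varrho>0$ and a dimension $d>2/\gamma$, so that $d\ge3$. Put
$$\kappa=\frac{\gamma d-2}{1+\gamma}>0 .$$
Let $B$ be the closed unit ball of $\mathbb R^d$. Let $W$ be Brownian motion, with expectations $\mathcal E_x$ and semigroup $S_t$. Write $\mathcal C^+_{\exp}$ for the continuous functions with $0\le\varphi(x)\le Ce^{-\lambda|x|}$ for some $C,\lambda>0$. A measure is *tempered* if it integrates all such functions.

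The medium is the stable random measure $\Gamma$, with law $\mathsf P$ given by $\mathsf E e^{-\langle\Gamma,\varphi\rangle}=\exp(-\int\varphi^\gamma dx)$. Put $\Gamma^1(x)=\Gamma(x+B)$. Given $\Gamma$, the catalytic super-Brownian motion $X$ is the Markov process on tempered measures with
$$\mathbb E_\mu e^{-\langle X_t,\varphi\rangle}=e^{-\langle\mu,u(t)\rangle},\qquad u(t)+\varrho\int_0^tS_{t-r}\big(\Gamma^1u(r)^2\big)\,dr=S_t\varphi,\qquad u\ge0, \tag{1}$$
for $\varphi\in\mathcal C^+_{\exp}$. Its mean is $\mathbb E_\mu X_t=S_t\mu$.

Rescale by $X^k_t(\cdot)=k^{-d}X_{k^2t}(k\,\cdot)$. Fix a tempered measure $\mu$, and start $X$ from the measure $\mu_k$ for which $X_0^k=\mu$. For $\varphi_1,\dots,\varphi_n\in\mathcal C^+_{\exp}$ and $0=t_0\le t_1\le\dots\le t_n=T$, define
$$\Lambda_k=\log\mathbb E_{\mu_k}\exp\Big[-k^\kappa\sum_{j=1}^n\langle X^k_{t_j}-S_{t_j}\mu,\varphi_j\rangle\Big],$$
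$$I=\Big\langle\mu,\sum_{i=1}^n\int_{t_{i-1}}^{t_i}S_s\Big(\Big(\sum_{j=i}^nS_{t_j-s}\varphi_j\Big)^{1+\gamma}\Big)ds\Big\rangle .$$
The quantity $\Lambda_k$ is random, since it depends on $\Gamma$. The quantity $e^I$ equals $E\exp[-\sum_j\langle Y_{t_j},\varphi_j\rangle]$ for a generalized $(1+\gamma)$-stable Ornstein–Uhlenbeck process $Y$; see [2, Section 4] and [3, Remark 3].

### What was known

Dawson, Fleischmann and Gorostiza [2] obtained fluctuation limits in media of finite mean. For the present medium, which has infinite mean, the best result we know is the following.

**Theorem A** (Fleischmann, Mörters and Wachtel [3, Theorem 2]). *If $d\ge4$, assume that for all $\lambda>0$*
$$\iint e^{-\lambda|x|-\lambda|y|}\,\mathrm{en}(x-y)\,\mu(dx)\mu(dy)<\infty,$$
*where $\mathrm{en}(x)=\log^+(1/|x|)$ for $d=4$ and $\mathrm{en}(x)=|x|^{4-d}$ for $d\ge5$. There are constants $\overline c>\underline c>0$ such that, for all $(\varphi_j,t_j)$, in $\mathsf P$-probability,*
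$$e^{\underline cI}\le\liminf_{k\to\infty}e^{\Lambda_k},\qquad \limsup_{k\to\infty}e^{\Lambda_k}\le e^{\overline cI}.$$

The constants in [3] are explicit. Let $\Gamma_{\rm E}$ be Euler's Gamma function and put $c_d=(d-2)\pi^{d/2}/\Gamma_{\rm E}(d/2)$, so that the Green function of $W$ is $|x|^{2-d}/c_d$. Then
$$\overline c=\varrho^\gamma c_d\,\mathcal E_\iota [L^\gamma],\qquad \underline c=\gamma\varrho^\gamma|B|\;E\big[(L'+L'')^{\gamma-1}\big]. \tag{2}$$
Here $|\iota|=1$ and $L=\int_0^\infty 1_B(W_r)dr$. The variables $L',L''$ are the total times spent in $2B$ by two independent Brownian motions started at $0$.

The proof in [3] uses a different linearization for each bound. It needs a mean and a variance computation for each, sharp asymptotics for the hitting times of small balls, and an induction on $n$. Whether a limit exists is left open in [3, Remark 5]. We know of no other proof of Theorem A and no answer to that question.

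### What is new

Let
$$\nu(da)=\frac{\gamma\varrho^\gamma}{\Gamma_{\rm E}(1-\gamma)}\,a^{-1-\gamma}da\qquad\text{on }(0,\infty).$$
For $a\ge0$, let $U_a:\mathbb R^d\to[0,1]$ be the solution, constructed in Lemma 2, of the *one-atom problem*
$$U_a(y)+a\,\mathcal E_y\int_0^\infty(1_BU_a^2)(W_r)\,dr=1. \tag{3}$$
Define
$$q(a)=a\int_BU_a(y)^2dy,\qquad c_*=\int_0^\infty q(a)\,\nu(da).$$

**Theorem.** *For every tempered $\mu$ and all $(\varphi_j,t_j)$ as above,*
$$\Lambda_k\longrightarrow c_*I\quad\text{in }L^1(\mathsf P)\text{ as }k\to\infty. \tag{4}$$
*Moreover $0<\underline c<c_*<\overline c<\infty$ for the constants in (2).*

This contains Theorem A with its explicit constants, and it needs no energy condition. It also answers the open question.

**Corollary.** *The law of $\big(k^\kappa\langle X^k_{t_j}-S_{t_j}\mu,\varphi_j\rangle\big)_{j\le n}$ given $\Gamma$ converges weakly, in $\mathsf P$-probability, to the law of $\big(c_*^{1/(1+\gamma)}\langle Y_{t_j},\varphi_j\rangle\big)_{j\le n}$.*

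Sections 2–5 prove (4) with $0<c_*<\infty$, which already gives Theorem A as stated. Section 6 compares the constants and proves the Corollary.

### Sources and tools

The rescaling of (1) and the use of the Feynman–Kac formula are as in [3]. The guiding idea is that sparse small absorbers act separately, each through its capacity. This idea is classical; see Rauch and Taylor [7] and Cioranescu and Murat [1]. The number $q(a)$ is a nonlinear analogue of the scattering length studied by Kac and Luttinger [5]. It is also known in homogenization that small absorbers can change the form of a nonlinearity; see [4]. We use no result from these works.

Besides elementary properties of Brownian motion, we use two formulas for a Poisson process $\Pi$ with diffuse $\sigma$-finite intensity $\sigma$ [6, Chapters 3 and 4]. For measurable $F\ge0$,
$$\mathsf E\, e^{-\sum_{p\in\Pi}F(p)}=e^{-\int(1-e^{-F})d\sigma},\qquad \mathsf E\sum_{p\in\Pi}F\big(p,\Pi\setminus\{p\}\big)=\int\mathsf EF(p,\Pi)\,\sigma(dp). \tag{5}$$
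The second is Mecke's formula.

## 2. The one-atom problem

For Borel functions $g,K$ on $[0,\infty)\times\mathbb R^d$, with $K\ge0$ locally bounded, put
$$G^Kg(s,x)=\mathcal E_x\int_0^\infty e^{-\int_0^tK_r\,dr}\,g_t\,dt,\qquad G=G^0,$$
where $g_t=g(s+t,W_t)$ and $K_t=K(s+t,W_t)$. Functions on $\mathbb R^d$ are regarded as constant in $s$. Note that
$$G^KK(s,x)=\mathcal E_x\big[1-e^{-\int_0^\infty K_r\,dr}\big]\le1. \tag{6}$$
We use the Feynman–Kac formula in the following form.

**Lemma 1.** *If $G|g|$ is finite everywhere, then $Gg=G^K(g+K\,Gg)$ and $G^Kg=G(g-K\,G^Kg)$.*

*Proof.* By linearity we may take $g\ge0$. By the Markov property and Fubini's theorem, both $G^K(K\,Gg)$ and $G(K\,G^Kg)$ equal
$$\mathcal E_x\int_0^\infty\big(1-e^{-\int_0^tK_r\,dr}\big)g_t\,dt=Gg-G^Kg.\qquad\square$$

**Lemma 2.** *Equation (3) has a unique Borel solution $U_a$ with values in $[0,1]$, and $U_a(y)$ is jointly measurable in $(a,y)$. For $a>0$ we have $0<q(a)\le\min(|B|a,c_d)$. Hence $0<c_*<\infty$.*

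*Proof.* Put $\psi=1-U_a$ and $K=2a1_B$. Equation (3) reads $\psi=G(a1_B(1-\psi)^2)$. By Lemma 1 it is equivalent to
$$\psi=G^K\Big(K\,\frac{1+\psi^2}{2}\Big).$$
By (6), the right side maps the set of $[0,1]$-valued Borel functions into itself. By (6) and Jensen's inequality, its Lipschitz constant in the supremum norm is at most $1-\exp(-2a\|G1_B\|_\infty)<1$. The contraction principle gives existence and uniqueness. Iterating from $\psi=0$ gives measurability.

Clearly $q(a)\le|B|a$. Equation (3) at $y=0$ gives
$$1\ge\frac a{c_d}\int_B|y|^{2-d}U_a(y)^2dy\ge \frac{q(a)}{c_d}.$$
Finally, if $q(a)=0$, then (3) gives $U_a\equiv1$, and so $a=0$. $\square$

The image of $\nu$ under $a\mapsto\theta a$ is $\theta^\gamma\nu$ for $\theta>0$. Therefore
$$\int_0^\infty\theta\,q(a\theta)\,\nu(da)=c_*\theta^{1+\gamma}\qquad(\theta\ge0). \tag{7}$$
This identity is the source of the index $1+\gamma$.

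## 3. The log-Laplace transform as a sum over atoms

We may merge equal times and drop the terms with $t_j=0$, so assume $0<t_1<\dots<t_n$. Let $k\ge1$. Constants $C$ depend only on $d,\gamma,\varrho,\mu$ and $(\varphi_j,t_j)_{j\le n}$.

Let $m(s,\cdot)$ be the density of $S_s\mu$ for $s>0$, and put
$$h(s,x)=\sum_{j:\,t_j>s}S_{t_j-s}\varphi_j(x),\qquad M=\sum_j\|\varphi_j\|_\infty .$$
Then $0\le h\le M$, and $h=0$ for $s\ge T$. Also
$$I=\int_0^T\!\!\int m\,h^{1+\gamma}\,dx\,ds,\qquad \int_0^T\!\!\int m\,h\,dx\,ds=\sum_jt_j\langle\mu,S_{t_j}\varphi_j\rangle<\infty. \tag{8}$$
In particular $I<\infty$.

**The rescaled equation.** Put $V(x)=k^{2+\kappa-d}\varrho\,\Gamma^1(kx)$. This function is almost surely locally bounded. The usual several-time form of (1) provides a function $v\ge0$ with
$$v+G(Vv^2)=h,\qquad \Lambda_k=k^\kappa\langle\mu,(h-v)(0,\cdot)\rangle=k^\kappa\int_0^T\!\!\int m\,Vv^2\,dx\,ds. \tag{9}$$

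To construct $v$, set $v=0$ for $s\ge T$. For $j=n,\dots,1$ and $t_{j-1}\le s<t_j$, set
$$v(s,x)=k^{d-\kappa}u\big(k^2(t_j-s),kx\big),$$
where $u$ solves (1) with initial function $k^{\kappa-d}(\varphi_j+v(t_j))(\cdot/k)$. Brownian scaling gives the first identity in (9), and the Markov property of $X$ gives the second. The recursion stays in $\mathcal C^+_{\exp}$. Indeed, in (1) we have $u(t)\le S_t\varphi$. Since $\Gamma$ is almost surely tempered, $\Gamma^1u^2$ is then bounded on finite time intervals, so $u(t)$ is continuous.

**The rescaled medium.** Since $\int(1-e^{-al})\,\nu(da)=\varrho^\gamma l^\gamma$, the masses and positions of the atoms of $\varrho\Gamma$ form a Poisson process of intensity $\nu(da)\,dz$. Multiply the masses by $k^{\kappa-d}$ and the positions by $1/k$. This gives a Poisson process $\Pi$ of intensity $N\,\nu(da)\,dz$, where
$$N=k^{d+\gamma(\kappa-d)}=k^{d-2-\kappa}=k^{(d-2\gamma)/(1+\gamma)}\longrightarrow\infty,$$
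and
$$V=\sum_{(a,z)\in\Pi}A_{a,z},\qquad A_{a,z}(x)=ak^2\,1_B(k(x-z)).$$
Substituting this into (9) gives
$$\Lambda_k=\frac1N\sum_{(a,z)\in\Pi}R_k(a,z),\qquad R_k(a,z)=a\int_0^T\!\!\int_B(mv^2)(s,z+y/k)\,dy\,ds. \tag{10}$$

## 4. Two estimates

The first estimate is deterministic and is the main step. It says that on the ball around an atom, $v$ is close to a solution of the one-atom problem. There are two errors:
$$\delta_k(s,x)=\mathcal E_0\int_0^\infty1_{2B}(W_r)\,\big|h(s+r/k^2,\,x+W_r/k)-h(s,x)\big|\,dr,$$
$$\eta(Q,x)=\mathcal E_x\Big[1-\exp\Big(-M\int_0^TQ(W_r)\,dr\Big)\Big].$$
The first measures the variation of $h$, and the second will measure the effect of the other atoms.

We have $h(s',x')\to h(s,x)$ as $s'\downarrow s$ and $x'\to x$. Also, $W$ spends a finite mean time in $2B$. So dominated convergence gives
$$\delta_k\le C,\qquad \delta_k\to0\ \text{ pointwise as }k\to\infty. \tag{11}$$

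**Lemma 3.** *Let $(a,z)\in\Pi$, $y\in B$ and $s\in[0,T)$. Put $x=z+y/k$ and $\theta=h(s,x)$. Then*
$$|v(s,x)-\theta\,U_{a\theta}(y)|\le2Ma\,\delta_k(s,x)+M\,\eta(V-A_{a,z},x).$$

*Proof.* Keep the number $\theta$ fixed. Write $A=A_{a,z}$, $V'=V-A$ and $w=\theta\,U_{a\theta}(k(\cdot-z))$. By (3) and Brownian scaling, $w+G(Aw^2)=\theta$. Subtracting this from (9) gives
$$D:=(h-v)-(\theta-w)=Gg,\qquad g=A(v^2-w^2)+V'v^2 .$$
Here $G|g|\le G(Vv^2)+G(Aw^2)\le2M$.

Take $K=A(v+w)+V'v$. Since $v+D=h-\theta+w$, Lemma 1 gives
$$D=G^K(g+KD)=G^K\big(A(v+w)(h-\theta)+V'v\,(h-\theta+w)\big).$$
The functions $v$, $w$, $h$ and $\theta-w$ take values in $[0,M]$, and $K\ge V'v\ge0$. Hence
$$|D|\le2M\,G\big(A|h-\theta|\big)+M\,G^{V'v}(V'v).$$

Evaluate this at $(s,x)$, where $D=\theta U_{a\theta}(y)-v(s,x)$. Since $A\le ak^21_{2B}(k(\cdot-x))$, scaling bounds the first term by $2Ma\,\delta_k(s,x)$. Since $v\le M$ and $v$ vanishes from time $T$ on, (6) bounds the second by $M\eta(V',x)$. $\square$

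The second estimate says that Brownian motion rarely meets a large atom. For $b>0$, let $\tau_b$ be the first entrance time of $W$ into the union of the balls $z+B/k$ with $(a,z)\in\Pi$ and $a>b$. This union is locally finite, hence closed.

**Lemma 4.** *For every $x$ and every functional $\Phi\ge0$ of $W$ alone,*
$$\mathsf E\,\mathcal E_x\big[\Phi\,1_{\{\tau_b\le T\}}\big]\le Cb^{-\gamma}k^{-\kappa}\big(\mathcal E_x\Phi^2\big)^{1/2}. \tag{12}$$
*Moreover,*
$$\mathsf E\,\eta(V,x)\le Ck^{-\kappa}. \tag{13}$$

*Proof.* Let $\Sigma$ be the closed $1/k$-neighbourhood of $W[0,T]$. Cut time into intervals of length $k^{-2}$. This covers $\Sigma$ by $\lceil k^2T\rceil$ balls, each with radius distributed as $(1+\max_{r\le1}|W_r-W_0|)/k$. By Minkowski's inequality, the volume of $\Sigma$ satisfies
$$\big(\mathcal E_x|\Sigma|^2\big)^{1/2}\le Ck^{2-d}.$$
For a fixed path, $\tau_b\le T$ requires a point of $\Pi$ in $(b,\infty)\times\Sigma$. This has probability at most $Cb^{-\gamma}N|\Sigma|$. Since $Nk^{2-d}=k^{-\kappa}$, the Cauchy–Schwarz inequality gives (12).

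For (13), put $V_1=\sum_{a\le1}A_{a,z}$. Then
$$1-e^{-M\int_0^TV(W_r)dr}\le1_{\{\tau_1\le T\}}+M\int_0^TV_1(W_r)\,dr.$$
At every point, $\mathsf EV_1=k^{-\kappa}|B|\int_0^1a\,\nu(da)\le Ck^{-\kappa}$. Take expectations and use (12) with $\Phi=1$. $\square$

## 5. Proof of the limit (4)

In (10), replace $v$ by the approximation from Lemma 3. The result is the non-random function
$$F_k(a,z)=\int_0^T\!\!\int_Bf_{a,s,y}(z+y/k)\,dy\,ds,\qquad f_{a,s,y}(x)=a\,m(s,x)\,h(s,x)^2\,U_{ah(s,x)}(y)^2 .$$
Define $F$ in the same way, with $z$ in place of $z+y/k$. Translation invariance, (7) and (8) give
$$\int F_k(a,z)\,dz=\int F(a,z)\,dz=\int_0^T\!\!\int m\,h\,q(ah)\,dx\,ds,\qquad \iint F\,d\nu\,dz=c_*I. \tag{14}$$
For every $b>0$, with all sums taken over $(a,z)\in\Pi$,
$$|\Lambda_k-c_*I|\le\Big|\frac1N\sum F_k-c_*I\Big|+\frac1N\sum_{a\le b}|R_k-F_k|+\frac1N\sum_{a>b}(R_k+F_k). \tag{15}$$
We bound the expectations of the three terms.

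**Step 1: a law of large numbers.** By (5),
$$\mathsf E\,\frac1N\sum|F_k-F|\le\int\!\!\int_0^T\!\!\int_B\big\|f_{a,s,y}(\cdot+y/k)-f_{a,s,y}\big\|_{L^1(\mathbb R^d)}\,dy\,ds\,\nu(da).$$
The integrand tends to $0$, by continuity of translations in $L^1$. It is dominated by $2\|f_{a,s,y}\|_{L^1}$, which is integrable by (14). So the right side tends to $0$.

Put $\xi_k=N^{-1}\sum F$. Since $N\to\infty$, (5) and dominated convergence give, for $\lambda>0$,
$$\mathsf Ee^{-\lambda\xi_k}=\exp\Big(-\iint N\big(1-e^{-\lambda F/N}\big)\,d\nu\,dz\Big)\longrightarrow e^{-\lambda c_*I}.$$
Thus $\xi_k\to c_*I$ in probability. As $\xi_k\ge0$ has mean $c_*I$, we get $\mathsf E|\xi_k-c_*I|=2\,\mathsf E(c_*I-\xi_k)^+\to0$. So the first term of (15) tends to $0$ in mean.

**Step 2: small atoms.** In Lemma 3, both $v(s,x)$ and $\theta U_{a\theta}(y)$ lie in $[0,h(s,x)]$. Hence, for $a\le b$ and with $x=z+y/k$,
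$$|R_k-F_k|(a,z)\le2Ma\int_0^T\!\!\int_B(mh)(s,x)\,\big[2b\,\delta_k(s,x)+\eta(V-A_{a,z},x)\big]\,dy\,ds.$$
Sum over the atoms and apply Mecke's formula, which replaces $V-A_{a,z}$ by $V$. Then use (13) and change variables from $z$ to $x$:
$$\mathsf E\,\frac1N\sum_{a\le b}|R_k-F_k|\le C\int_0^ba\,\nu(da)\int_0^T\!\!\int m\,h\,\big[b\,\delta_k+k^{-\kappa}\big]\,dx\,ds.$$
For fixed $b$ this tends to $0$, by (8), (11) and $\kappa>0$.

**Step 3: large atoms.** By (5), (14), (8) and $q\le c_d$,
$$\mathsf E\,\frac1N\sum_{a>b}F_k\le Cb^{-\gamma}.$$

For $R_k$, write $\tau=\tau_b$ and $\Phi=\sum_j\varphi_j(W_{t_j})$. The potentials $A_{a,z}$ with $a>b$ vanish along the path before time $\tau$. Therefore
$$\begin{aligned}\frac1N\sum_{a>b}R_k&\le k^\kappa\int\mu(dx)\,\mathcal E_x\Big[1_{\{\tau\le T\}}\int_\tau^T(Vv^2)(r,W_r)\,dr\Big]\\&\le k^\kappa\int\mu(dx)\,\mathcal E_x\big[1_{\{\tau\le T\}}\,h(\tau,W_\tau)\big]\\&\le k^\kappa\int\mu(dx)\,\mathcal E_x\big[1_{\{\tau\le T\}}\,\Phi\big].\end{aligned}$$
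The second inequality uses the strong Markov property and $G(Vv^2)\le h$. The third holds because $h(\tau,W_\tau)$ is the conditional mean of $\sum_{t_j>\tau}\varphi_j(W_{t_j})$ given the path up to $\tau$.

For some $\lambda>0$ we have $\varphi_j(W_{t_j})\le Ce^{-\lambda|x|}e^{\lambda|W_{t_j}-x|}$ for all $j$. So $(\mathcal E_x\Phi^2)^{1/2}\le Ce^{-\lambda|x|}$, which is $\mu$-integrable. Now (12) gives
$$\mathsf E\,\frac1N\sum_{a>b}R_k\le Cb^{-\gamma}.$$

The three steps and (15) give $\limsup_{k\to\infty}\mathsf E|\Lambda_k-c_*I|\le Cb^{-\gamma}$. Letting $b\to\infty$ proves (4). $\square$

## 6. The explicit constants and the Corollary

**Proof that $0<\underline c<c_*<\overline c<\infty$.** The outer inequalities hold because $L$, $L'$ and $L''$ have finite means.

Let $a>0$. Apply Lemma 1 with $g=a1_BU_a^2$ and $K=a1_BU_a$. Since $Gg=1-U_a$, it gives $1-U_a=G^KK$. By (6),
$$U_a(y)=\mathcal E_y\exp\Big(-a\int_0^\infty(1_BU_a)(W_r)\,dr\Big)>\mathcal E_ye^{-aL}. \tag{16}$$
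The inequality is strict because $q(a)>0$ and (3) force $U_a<1$ everywhere.

By uniqueness, $U_a$ is radial. Newton's theorem says that a radial mass distribution on $B$ has, at points with $|y|\ge1$, the same potential as its total mass placed at $0$. Thus $1-U_a(\iota)=q(a)/c_d$. Also, for a start at $y\in B$, the variable $L$ is stochastically smaller than $L'$, because $B-y\subset2B$. With (16), these two facts give
$$|B|\;E\big[ae^{-a(L'+L'')}\big]<q(a)<c_d\,\mathcal E_\iota\big[1-e^{-aL}\big].$$
Integrate against $\nu$, using
$$\int ae^{-al}\,\nu(da)=\gamma\varrho^\gamma l^{\gamma-1},\qquad\int(1-e^{-al})\,\nu(da)=\varrho^\gamma l^\gamma .$$
The result is $\underline c<c_*<\overline c$. This completes the proof of the Theorem. $\square$

**Proof of the Corollary.** Let $Z_k\in\mathbb R^n$ be the vector of fluctuations, and let $\Psi$ be the Laplace transform of the claimed limit. Apply (4) to the functions $\lambda_j\varphi_j$. Every sequence $k\to\infty$ then has a subsequence along which, for almost every medium,
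$$\mathbb E_{\mu_k}e^{-\lambda\cdot Z_k}\to\Psi(\lambda)\qquad\text{for all rational }\lambda\in[0,\infty)^n.$$

Fix such a medium. The coordinates of $Z_k$ are centred, so $\mathbb E_{\mu_k}|Z_{k,j}|\le2\,\mathbb E_{\mu_k}e^{-Z_{k,j}}$. Hence the laws are tight along the subsequence. Convergence at $2\lambda$ shows that $e^{-\lambda\cdot Z_k}$ is uniformly integrable. So every limit law has Laplace transform $\Psi$ at rational $\lambda$, and by convexity and continuity on all of $(0,\infty)^n$.

A Laplace transform that is finite on an open set determines the law by its values there. The laws therefore converge almost surely along the subsequence, which proves convergence in probability. $\square$

Averaging over the medium gives the same limit under $\mathsf E\mathbb P_{\mu_k}$. In particular, $k^{\kappa'}\langle X^k_t-S_t\mu,\varphi\rangle\to0$ in $\mathsf E\mathbb P_{\mu_k}$-probability for every $\kappa'<\kappa$. This recovers the refined law of large numbers [3, Theorem 1].
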